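# Breit-Wigner and Gaussian regimes of local quenches in interacting spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quench of a magnetic field on one site of the interacting XXZ chain. We prove that, at low density of up spins, the energy distribution of the initial state becomes exactly Breit-Wigner and the fidelity decays exponentially. This holds for every field, anisotropy and temperature, and the width is given in closed form. At arbitrary density, an optimal sum rule forbids faster-than-exponential decay for almost every field, uniformly in the system size. Gaussian decay can occur at exceptional fields, and we determine how narrow the windows around them are.

## I. INTRODUCTION

The response of an isolated many-body system to a sudden perturbation is encoded in the energy distribution of the initial state, known as the local density of states (LDOS). Its Fourier transform gives the fidelity. A Breit-Wigner LDOS corresponds to exponential decay and a Gaussian LDOS to Gaussian decay.

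Torres-Herrera and Santos [1] found numerically, for up to 18 spins, that a field quenched on one site of the XXZ chain produces the Breit-Wigner behavior of a moderate global quench. They did not observe the Gaussian regime and asked whether such local quenches are forbidden to reach it. They later showed that a strong field splits the LDOS into two peaks [2]. Subsequent work on this model has largely concerned chaos and thermalization [3,4].

Exponential decay is understood for ideal gases, through the impact approximation [5], the low-density limit [6] and determinant formulas [7]. It has also been derived for Luttinger models [8] and random matrices [9]. We know of no proof for the interacting impurity chain. The general bounds do not settle the Gaussian question either. The Mandelstam-Tamm bound ends at a finite time. Bounds that use the lower edge of the spectrum [10–12] involve the excitation energy, which grows with the system size. Exponential bounds on the tails of the LDOS [13] are compatible with a Gaussian.

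Here, we prove the Breit-Wigner law for the interacting chain in the dilute limit. We also answer the question of Ref. [1]. The Gaussian regime is excluded for almost every amplitude of any bounded perturbation, and at every positive field for the XXZ ensembles below half filling specified in Sec. V B. It is not excluded altogether, since a single-site quench of the Ising chain attains it exactly.

The paper is organized as follows. Section II introduces the models. Section III derives the Breit-Wigner law. Section IV bounds the fidelity decay, and Sec. V examines the Gaussian regime. Section VI summarizes the results.

## II. SYSTEM MODELS AND QUENCHES

We set $\hbar=J=1$ and label the central site of a chain of $L$ spins by $0$. With $n_j=S_j^z+1/2$,

$$
H_I=\sum_j h_j,\qquad h_j=S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\Delta n_jn_{j+1},\qquad H_F=H_I+d\,n_0 . \tag{1}
$$

The chain is either a ring or open, with fixed $z$ fields allowed on its end sites. This includes the local quench of Ref. [1], up to constants and a multiple of the conserved number $\hat N=\sum_j n_j$ of magnons (up spins). Such terms do not affect the fidelity. We also consider general quenches $H_F=H_I+\lambda V$.

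### A. Fidelity and local density of states

For a state $\rho$ that commutes with $H_I$, define

$$
U(t)=e^{iH_It}e^{-iH_Ft},\qquad G(t)=\operatorname{tr}\rho\,U(t)=\int e^{-i\omega t}P(d\omega),\qquad F=|G|^2 . \tag{2}
$$

For an eigenstate, $F$ is the fidelity and $P$ is the LDOS, with energies measured from the initial eigenvalue. For an ensemble, $P$ is the averaged LDOS and $F$ is a lower bound on the mean fidelity of its eigenstates. We take $t>0$.

### B. Locality

We need an estimate of Lieb-Robinson type [14] that does not depend on the field. Consider any nearest-neighbor chain whose bond terms have spectral width at most $b/2$, with $V$ acting on site $0$. For Eq. (1) we can take $b=2+2|\Delta|$. Let $U_r$ be the operator $U$ built only from the terms supported in $[-r,r]$, and set $U_{-1}=0$.

**Lemma 1.** $\|U(t)-U_r(t)\|\le (bt)^{r+1}/(r+1)!$.

*Proof.* The case $r=-1$ is trivial. For $r\ge0$, let $Y$ be the sum of the omitted terms. Differentiating $e^{iH_Is}U_r(t-s)e^{-iH_Fs}$ in $s$ gives

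$$
\|U(t)-U_r(t)\|\le\int_0^t\|[Y,U_r(s)]\|\,ds .
$$

Only the two bonds leaving $[-r,r]$ contribute, and they commute with $U_{r-1}$. The integrand is therefore at most $b\|U_r(s)-U_{r-1}(s)\|$. Apply the induction hypothesis to the chain $[-r,r]$. ∎

## III. BREIT-WIGNER REGIME

### A. Line shape and width

The energy, velocity and transmission amplitude of a magnon are

$$
\epsilon_k=\cos k,\qquad v_k=-\sin k,\qquad \mathsf t_k=\frac{|v_k|}{|v_k|+id}.
$$

**Theorem 1.** Fix $\Delta$, $d\neq0$, $\beta$ and $\tau>0$, and let $\rho\propto z^{\hat N}e^{-\beta H_I}$. If $z\to0$ and $zL\to\infty$, then

$$
G(\tau/z)\to e^{-\gamma\tau},\qquad \gamma=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-\beta\epsilon_k}|v_k|(1-\mathsf t_k). \tag{3}
$$

On the ring, the same limit holds in probability for individual eigenstates. These are drawn with their Gibbs weights from any joint eigenbasis of $H_I$, $\hat N$ and the translation.

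By Lévy's continuity theorem, the LDOS in the variable $\omega/z$ converges weakly to a Breit-Wigner distribution. In the original units it is centered at $z\operatorname{Im}\gamma$ and has full width

$$
\Gamma=2z\operatorname{Re}\gamma=\frac{2zd^2}{\pi}\int_{-1}^{1}\frac{e^{-\beta u}\,du}{1+d^2-u^2}.
$$

At $\beta=0$, the filling is $p=z/(1+z)$ and

$$
\Gamma=\frac{4z}{\pi}\,\frac{d^2}{\sqrt{1+d^2}}\,\operatorname{arcsinh}\frac1{|d|}. \tag{4}
$$

The width does not depend on $\Delta$. It behaves as $d^2\ln(1/|d|)$ at weak field and saturates at strong field.

Equation (3) has the form predicted by the impact approximation [5]. However, a magnon undergoes a number of collisions of order one during the time $1/z$, so the interaction cannot be dropped. The proof shows that the collision phases cancel in the echo.

### B. Reduction to a finite box

Put $t=\tau/z$, $w=\lceil t^{2/3}\rceil$ and $\ell=w\lceil 6bt/w\rceil$. Then $t/\ell\to T:=1/(6b)$ and $\ell z\to\tau/T$. The box $B=\{-\ell,\dots,\ell-1\}$ fits in the chain because $zL\to\infty$. By Lemma 1, $\|U-U_{\ell-1}\|\le(e/6)^\ell$. Below, $C$ denotes constants independent of $z$ and $L$.

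We first show that the density is $O(z)$. Let $m=\max_j\langle n_j\rangle$, attained at site $j$. Put $A=S_j^-$ and $\mathcal K=\beta H_I-\hat N\ln z$. Jensen's inequality in the eigenbasis of $\mathcal K$ gives the standard energy-entropy inequality

$$
1\ge\langle AA^\dagger\rangle\ge m\exp\!\big(-\langle A^\dagger[\mathcal K,A]\rangle/m\big).
$$

Here $[\mathcal K,A]=A\ln z+\beta[H_I,A]$. The commutator $[H_I,A]$ is a sum of bounded operators multiplying $S^-_j$ or $S^-_{j\pm1}$ from the left. The Cauchy-Schwarz inequality thus gives $|\langle A^\dagger[H_I,A]\rangle|\le Cm$, and so $m\le ze^{C|\beta|}$. The same argument applies if some bonds are removed.

Now remove a fixed number of bonds, with sum $Y$, and call the resulting Gibbs state $\rho'$. Since $\pm h_j\le\frac12(1+|\Delta|)(n_j+n_{j+1})$, the relative entropies obey

$$
D(\rho\|\rho')+D(\rho'\|\rho)=\beta\operatorname{tr}(\rho'-\rho)Y=O(z).
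$$

Pinsker's inequality gives

$$
\|\rho-\rho'\|_1=O(\sqrt z). \tag{5}
$$

Cutting the two bonds that leave $B$, we obtain

$$
G(t)=\frac{\sum_N z^N\operatorname{tr}_N\big(e^{-\beta H_B}U_{\ell-1}\big)}{\sum_N z^N\operatorname{tr}_N e^{-\beta H_B}}+o(1). \tag{6}
$$

Here $H_B$ is the box Hamiltonian and $\operatorname{tr}_N$ is the trace over its $N$-magnon sector. The $N$th terms are bounded by $(2\ell z e^{C|\beta|})^N/N!$. It therefore suffices to find their limits at fixed $N$.

### C. Few-magnon dynamics

Consider the packets

$$
\varphi_{y,k}(x)=w^{-1/2}f\big((x-y)/w\big)e^{ikx},
$$

where $f$ is the indicator of $[0,1)$. Let $\Phi=\prod_{j=1}^N\varphi_{y_j,k_j}(x_j)$ on $x_1<\dots<x_N$. Suppose that $y_j/\ell\to X_j$ and $k_j\to K_j$, with $-1<X_1<\dots<X_N<1$.

Define the lines $X_j(s)=X_j+v_{K_j}s$. We call the data *generic* if two conditions hold:

- The speeds $|v_{K_j}|$ are nonzero and distinct.
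- The times that solve $X_j(s)=0$ or $X_i(s)=\pm X_j(s)$, for $i<j$, differ from each other and from $0$ and $T$.

These times are distinct nonzero linear forms in the $X_j$, so almost all data are generic.

**Lemma 2.** For generic data, $\langle\Phi|U_{\ell-1}|\Phi\rangle\to\prod_j\mathsf t_{K_j}$. The product runs over the lines that cross the origin during $0<s<T$.

*Proof.* By Lemma 1, we may replace $U_{\ell-1}$ by the echo operator of an auxiliary chain $[-3\ell,3\ell]$ whose additional spins point down. The packets never reach its ends. By unitarity, it suffices to treat normalized $f\in C_c^\infty(0,1)$ and then approximate the indicator in $L^2$.

We construct approximate solutions $\chi(s)$. By Duhamel's formula, their error is at most the integrated residual $\int\|(i\partial_s-H)\chi\|\,ds$, with $H=H_I$ or $H_F$. There are three cases.

*Free motion.* The packet $a(x,s)=e^{-i\epsilon_ks}\varphi_{y+v_ks,k}(x)$ solves the free equation with a residual of norm $O(w^{-2})$, by Taylor expansion of $f$. The integrated residual is $O(\ell/w^2)=o(1)$.

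*Collision with the defect.* For $v_k>0$, take

$$
\chi(x,s)=a(x,s)+(\mathsf t_k-1)\,a(|x|,s).
$$

The only additional residual is at $x=0$, where it has the form

$$
\big[d\,\mathsf t_k-iv_k(\mathsf t_k-1)\big]a(0,s)+O(w^{-3/2}).
$$

The bracket vanishes. The remainder lasts for a time $O(w)$ and contributes $O(w^{-1/2})$. The outgoing state is $\mathsf t_k\,a(x,s)+(\mathsf t_k-1)\,a(-x,s)$. The case $v_k<0$ follows by reflection.

*Collision of two magnons.* Let packet $a$, with momentum $k$, approach packet $a'$, with momentum $k'$, from the left. For $x<y$, take Bethe's form [15]

$$
\chi(x,y)=a(x)a'(y)+\mathcal S\,a'(x)a(y),\qquad 
\mathcal S=-\frac{1+e^{i(k+k')}-2\Delta e^{ik'}}{1+e^{i(k+k')}-2\Delta e^{ik}} .
$$

The denominator can vanish only if $v_k=v_{k'}$, and $|\mathcal S|=1$. The only additional residual is at $y=x+1$, where it equals, up to sign,

$$
\Delta\chi(x,x+1)-\tfrac12\big[\chi(x,x)+\chi(x+1,x+1)\big].
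$$

Its leading term cancels by the choice of $\mathcal S$. What remains is $O(w^{-2})$ on $O(w)$ sites during a time $O(w)$, and contributes $O(w^{-1/2})$. The packets thus continue along their lines and acquire the phase $\mathcal S$.

We now combine the three cases. Every packet follows a line $X_j(s)$ or its mirror image, and $w/\ell\to0$. By genericity, only one collision takes place at a time. During it, all other packets are at distances of order $\ell$ from the colliding packets, from each other and from the defect. Multiplying the appropriate solution above by free packets therefore gives an approximate $N$-magnon solution. After a collision with the defect, we evolve the two resulting terms separately. Each packet meets the defect at most once, so there are at most $2^N$ branches and a bounded number of collisions. The total error is $o(1)$.

The branch without reflections has the same magnon collisions as the evolution under $H_I$. It equals $\prod_j\mathsf t_{k_j}$ times $e^{-iH_It}\Phi$, up to $o(1)$. In every other branch, some packet ends at a position $-X_j(T)$, which differs from all the $X_i(T)$. That branch has no overlap with $e^{-iH_It}\Phi$ in the limit. ∎

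### D. Ensemble average and individual eigenstates

Divide $B$ into cells of $w$ sites. The packets supported on these cells, with $k\in2\pi\mathbb Z/w$, form an orthonormal one-magnon basis. Their Slater determinants form an $N$-magnon basis. A fraction $O(N^2w/\ell)$ of these states have two magnons in one cell and can be discarded. The others have the form $\Phi$.

For generic data, $\|(H_B-\sum_j\epsilon_{k_j})\Phi\|=O(w^{-1/2})$. Since $H_B$ is bounded at fixed $N$, the factor $e^{-\beta H_B}$ can be replaced by $\prod_je^{-\beta\epsilon_{k_j}}$.

Up to ordering, the pairs $(y_j/\ell,k_j)$ become independent and uniform on $(-1,1)\times(-\pi,\pi)$. Lemma 2 holds along every sequence that tends to generic data, and the matrix elements are bounded, so the averages converge. A line with velocity $v_k$ crosses the origin with probability $T|v_k|/2$. Hence

$$
z^N\operatorname{tr}_N\big(e^{-\beta H_B}U_{\ell-1}\big)\to\frac1{N!}\left[\frac{2\tau}{T}\int\frac{dk}{2\pi}e^{-\beta\epsilon_k}-\gamma\tau\right]^N .
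$$

The denominator of Eq. (6) gives the same expression without $\gamma\tau$. Summing over $N$ proves Eq. (3).

For individual eigenstates $|n\rangle$ of the ring, we adapt the translation-averaging argument of Ref. [16]. Let $Q_x$ be the translates of $U_{\ell-1}-g$, where $g$ is the ratio in Eq. (6), and let $\bar Q=L^{-1}\sum_xQ_x$. Then

$$
\sum_n\rho_n|\langle n|Q_0|n\rangle|^2=\sum_n\rho_n|\langle n|\bar Q|n\rangle|^2\le \frac1{L^2}\sum_{x,y}\operatorname{tr}\rho\,Q_x^\dagger Q_y=O(\ell/L)+O(\sqrt z).
$$

Overlapping or adjacent boxes account for the first term. For any other pair, we cut four bonds and use Eq. (5). Both terms vanish in the limit, which completes the proof of Theorem 1. ∎

## IV. LIMITS ON THE FIDELITY DECAY

We now drop the assumption of low density. Let $H_I$ be any finite-dimensional Hamiltonian and $\rho$ any state commuting with it, held fixed as $\lambda$ varies. Let the spectrum of $V$ lie in $[V_-,V_+]$, and define

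$$
W=V_+-V_-,\qquad \alpha=\min\{\langle V\rangle-V_-,\,V_+-\langle V\rangle\},\qquad \varsigma^2=\langle V^2\rangle-\langle V\rangle^2 .
$$

The Gaussian law of Ref. [1] is $F=e^{-\lambda^2\varsigma^2t^2}$.

### A. Sum rule

**Theorem 2.** For every $t>0$,

$$
\int_{-\infty}^{\infty}\frac{-\ln F(t,\lambda)}{\lambda^2}\,d\lambda\le2\pi\alpha t . \tag{7}
$$

*Proof.* Shift $V$ so that $V_-=0$, which only changes the phase of $G$. The function $g(\zeta)=G(t,\zeta)$ is entire. For $\operatorname{Im}\zeta\le0$, the operator $e^{-i(H_I+\zeta V)t}$ is a contraction, so $|g|\le1$. The Poisson inequality for bounded analytic functions gives, for $y>0$,

$$
\frac1\pi\int\frac{-\ln|g(\lambda)|}{\lambda^2+y^2}\,d\lambda\le\frac{-\ln|g(-iy)|}{y}. \tag{8}
$$

Stationarity of $\rho$ gives $g(-iy)=1-yt\langle V\rangle+O(y^2)$. Letting $y\to0$ by monotone convergence proves the bound with $\langle V\rangle-V_-$ in place of $\alpha$. Replacing $(V,\lambda)$ by $(-V,-\lambda)$ gives the other bound. ∎

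The method is that of the Bode-Fano inequalities [17]. When $V$ commutes with $H_I$, Eq. (7) reduces to the logarithmic-integral bound in time of Refs. [11,12]. Using the coupling as the complex variable removes all dependence on $H_I$ and on the system size.

The constant is optimal in two senses.

(i) For the open chain with $\Delta=\beta=0$ and $p<1/2$, one has $g=\det(1-p+pu)$, where $u$ is the one-magnon echo operator [7]. This is a contraction for $\operatorname{Im}\zeta\le0$, so $|g|\ge(1-2p)^L$. Then $\ln|g|$ is bounded and harmonic, and Eqs. (8) and (7) are equalities for every $t$ and $L$.

(ii) For any $\Delta$ and $\beta=0$, Eq. (3) gives $\int 2\operatorname{Re}\gamma\,d^{-2}\,\mathrm dd=2\pi$. The right side of Eq. (7) is $2\pi pt\to2\pi\tau$. By Fatou's lemma, the interacting chain saturates the sum rule in the dilute limit.

It follows from Eq. (7) that the couplings with $F\le e^{-\lambda^2\varsigma^2t^2}$ have total measure at most $2\pi\alpha/(\varsigma^2t)$. For a field on one spin-1/2, this is at most $4\pi/t$, for every eigenstate of every chain. For a global quench, $W$ grows with $L$ and no such restriction on the decay at fixed depth survives.

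### B. Exceptional couplings

The following Cartan-type estimate [18] shows that the exceptional set is much smaller still.

**Lemma 3.** Let $g$ be entire, with $|g(0)|=1$ and $|g|\le e^M$ on $|\zeta|\le2e\Lambda$. For a probability measure $\nu$ on $[-\Lambda,\Lambda]$,

$$
\int-\ln|g|\,d\nu\le M\max\{3,I_\nu\},\qquad I_\nu=\sup_{\zeta}\int\ln\frac{6\Lambda}{|x-\zeta|}\,d\nu(x).
$$

If $\nu$ is uniform on a set $E$ of measure $|E|>0$, the right side is at most $M\ln(41\Lambda/|E|)$.

*Proof.* Let $R=2e\Lambda$. By the Poisson-Jensen formula, $M-\ln|g|$ is the sum of a nonnegative harmonic function and the Green functions

$$
\ln\frac{|R^2-\bar\zeta_jx|}{R\,|x-\zeta_j|}
$$

of the zeros $\zeta_j$ in the disc. The values of these terms at the origin add up to $M$.

The harmonic term and the terms with $|\zeta_j|\ge2\Lambda$ are nonnegative and harmonic in the disc of radius $2\Lambda$. By Harnack's inequality, on $[-\Lambda,\Lambda]$ each is at most three times its value at the origin.

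A term with $|\zeta_j|<2\Lambda$ exceeds $1$ at the origin, and it is at most $\ln(6\Lambda/|x-\zeta_j|)$ on $[-\Lambda,\Lambda]$. Integrating and summing proves the first claim.

For uniform $\nu$, the integral in $I_\nu$ is largest when $E$ is an interval centered at $\zeta$. This gives $I_\nu\le\ln(12e\Lambda/|E|)$. Finally, $12e<41$ and $\ln(41/2)>3$. ∎

**Theorem 3.** (a) For every $E\subset[-\Lambda,\Lambda]$ of positive measure,

$$
\frac1{|E|}\int_E-\ln F(t,\lambda)\,d\lambda\le2eW\Lambda t\,\ln\frac{41\Lambda}{|E|}. \tag{9}
$$

(b) For the chain (1) at $\beta=0$, every $d$ and $L$, and every set of fillings $E\subset[0,1]$ of positive measure,

$$
\frac1{|E|}\int_E-\ln F(t,p)\,dp\le2(\ln12+144\,bt)\ln\frac{41}{|E|}. \tag{10}
$$

*Proof.* (a) After centering $V$, we have $|G(t,\zeta)|\le e^{Wt|\operatorname{Im}\zeta|/2}$ and $G(t,0)=1$. Apply Lemma 3 with $M=eW\Lambda t$.

(b) The state is a product of matrices $\operatorname{diag}(p,1-p)$, so $G$ is a polynomial in $p$. It equals $1$ at $p=0$. For complex $p$, each factor has trace $1$ and trace norm $q=|p|+|1-p|$. Writing $U=\sum_{r\ge0}(U_r-U_{r-1})$ and using Lemma 1,

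$$
|G|\le\sum_{r\ge0} q^{2r+1}\frac{(bt)^r}{r!}=qe^{btq^2}.
$$

On $|p|\le2e$ we have $q<12$. Apply Lemma 3 with $\Lambda=1$. ∎

Part (b) uses the polarized state as a reference point. Polarized regions also underlie the slow decay of local correlations discussed in Ref. [19].

Consider now any sequence of systems, states and times $t_j\to\infty$, with $W$ bounded. The couplings at which $-t_j^{-1}\ln F_j(t_j,\lambda)\to\infty$ form a set of zero logarithmic capacity, and hence of Hausdorff dimension zero. Otherwise this set would carry a compactly supported probability measure with $I_\nu<\infty$ [20], and Fatou's lemma would contradict Lemma 3. At each fixed field, the same conclusion holds for the exceptional fillings in part (b).

To quantify the Gaussian regime, let $S=\Lambda^2\varsigma^2t^2$ be the depth of the Gaussian decay at coupling $\Lambda$, and define

$$
\mathcal G=\{\lambda\in[\Lambda/2,\Lambda]:\ F(t,\lambda)\le2e^{-\lambda^2\varsigma^2t^2}\}.
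$$

For $S\ge6$, we have $-\ln F\ge S/8$ on $\mathcal G$. Equation (9) then gives

$$
|\mathcal G|\le41\Lambda\exp\!\Big(-\frac{\varsigma\sqrt S}{16eW}\Big). \tag{11}
$$

By Fatou's lemma, Eqs. (7), (9) and (10) also hold in the thermodynamic limit, and therefore so does Eq. (11).

## V. GAUSSIAN REGIME

### A. Ising chain

The exceptional set can be nonempty, and the dependence on $\sqrt S$ in Eq. (11) is optimal. Take

$$
H_I=-\sum_j\big(2S_j^xS_{j+1}^x+S_j^z\big),\qquad V=S_0^z,
$$

at infinite temperature. The quench with $\lambda=2$ reverses the field on one site.

**Theorem 4.** In the thermodynamic limit, $G(t,2)=e^{-t^2/2}$ and

$$
\big|e^{t^2}F(t,\lambda)-1\big|\le\exp\!\big(|\lambda-2|\,t\,e^{2t}\big)-1 . \tag{12}
$$

At $\lambda=2$, one has $H_F=\sigma_0^xH_I\sigma_0^x$, so $G$ is the autocorrelation function of $\sigma_0^x$. Its Gaussian form is classical [21], and the fragility of the analogous XX result was seen numerically in Ref. [22]. We rederive the value because Eq. (12) needs the underlying factorization.

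*Proof.* By Lemma 1, the limit is independent of the boundary conditions, so we use open chains. The Jordan-Wigner transformation gives $H_I=\frac i4\sum A_{mn}\eta_m\eta_n$, with Majorana operators $\eta_m$ and $A_{m,m+1}=-A_{m+1,m}=1$. The quench multiplies one link by $1-\lambda$, giving a matrix $A_\lambda$.

A Gaussian unitary with rotation angles $\theta_k$ has normalized trace of modulus $\prod_k|\cos(\theta_k/2)|$. Hence

$$
F=\det M_\lambda,\qquad M_\lambda=\tfrac12\big(1+e^{-At}e^{A_\lambda t}\big).
$$

The matrix $A_\lambda-A$ has rank at most two. Duhamel's formula therefore shows that $M_\lambda-1$ converges in trace norm to an operator on $\ell^2(\mathbb Z)$, and that $\|M_\lambda-M_2\|_1\le t|\lambda-2|$.

We have $A_2=\mathcal RA\mathcal R$, where $\mathcal R=\pm1$ on the two sides of the modified link. Thus $M_2=e^{-At}(T_-\oplus T_+)$, where $T_\pm$ are the compressions of $e^{At}$ to the two half-lines. Write $A=D^\dagger-D$, with $D$ the bilateral shift. The two half-lines are invariant under $D^\dagger$ and $D$, respectively, which gives

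$$
T_\pm=e^{\pm t\Sigma^\dagger}e^{\mp t\Sigma},
$$

with $\Sigma$ the unilateral shift. In particular, $\|M_2^{-1}\|\le e^{2t}$.

For bounded $X,Y$ with trace-class commutator, the Pincus-Helton-Howe formula [23] states that $\det(e^Xe^Ye^{-X}e^{-Y})=e^{\operatorname{tr}[X,Y]}$. Since $\operatorname{tr}[\Sigma^\dagger,\Sigma]=1$, it gives $\det(T_\pm^\dagger T_\pm)=e^{-t^2}$. Hence $F(t,2)=e^{-t^2}$. The autocorrelation function is real and continuous with $G(0,2)=1$, so $G(t,2)=e^{-t^2/2}$.

Finally, $e^{t^2}F=\det[1+M_2^{-1}(M_\lambda-M_2)]$. The inequality $|\det(1+X)-1|\le e^{\|X\|_1}-1$ proves Eq. (12). ∎

The LDOS at $\lambda=2$ is exactly Gaussian. The averaging argument of Sec. III D, now for a product state, transfers this to all but a vanishing fraction of the translation-invariant eigenstates of the ring.

With $\Lambda=2$ we have $S=t^2$. For $t\ge1$, Eq. (12) shows that $\mathcal G$ contains $[2-e^{-2t}/(4t),\,2]$. Therefore

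$$
|\mathcal G|\ge\frac{e^{-2\sqrt S}}{4\sqrt S},
$$

which matches Eq. (11) up to the constant in the exponent.

### B. XXZ chain

For the chain (1), a Gaussian limit can also be excluded at a prescribed field and filling. Let $\mathcal T$ be the sum of the flip-flop terms on the two bonds at the defect, so that $\|\mathcal T\|\le1$. Put $p=\langle n_0\rangle$ and $\kappa=\langle\mathcal T\rangle$.

**Theorem 5.** Fix $d>0$. Consider any sequence of chains and stationary states for which $p$ tends to a limit in $(0,1/2)$ and $\limsup\kappa\le0$. Then the LDOS does not converge to a Gaussian, and $F(t)$ does not converge to $e^{-ct^2}$ for any $c\ge0$.

*Proof.* For an eigenstate $\psi$ of energy $E$, put $X=H_F-E-dp$. Then

$$
X\psi=d(n_0-p)\psi,\qquad X^2\psi=d[H_I,n_0]\psi+d^2(n_0-p)^2\psi .
$$

The identity $[n_0,[H_I,n_0]]=-\mathcal T$ gives $\langle n_0(H_I-E)n_0\rangle=-\langle\mathcal T\rangle/2$. Averaging over the eigenstates in $\rho$, the central moments of the LDOS satisfy

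$$
\mu_3=d^3p(1-p)(1-2p)-\tfrac12d^2\kappa,\qquad \mu_4\le(d+d^2)^2 .
$$

The bound on $\mu_4$ implies that every subsequence has a further weakly convergent subsequence along which $\mu_3$ converges. The limit has $\mu_3>0$ and is not Gaussian.

If $F$ tended to $e^{-ct^2}$, the convolution of this limit with its mirror image would be Gaussian, possibly degenerate. By Cramér's decomposition theorem [24], the limit itself would then be Gaussian, a contradiction. ∎

The condition on $\kappa$ holds for the Gibbs state of any magnetization sector at $\beta\ge0$, because

$$
-\kappa=\sum_{m,n}(\rho_n-\rho_m)(E_m-E_n)|\langle m|n_0|n\rangle|^2\ge0 .
$$

At $p=1/3$, the filling used in Ref. [1], the skewness of these ensembles is at least $(1-2p)/\sqrt{p(1-p)}=1/\sqrt2$, for every $d>0$ and every size.

## VI. SUMMARY

We analyzed the energy distribution and the fidelity after a local quench, with estimates that remain valid for arbitrarily large systems. We found that:

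(i) In the dilute limit, the interacting XXZ chain has an exactly Breit-Wigner LDOS and an exponential fidelity decay. This holds at every field, anisotropy and temperature, with the rate given by Eq. (3).

(ii) At any density, the decay obeys the optimal sum rule (7). Faster-than-exponential decay is confined to couplings of zero capacity.

(iii) Gaussian decay down to $e^{-S}$ is restricted to couplings of total measure at most of order $e^{-c\sqrt S}$. A single-site quench of the Ising chain attains this scaling.

(iv) For thermal ensembles of the XXZ chain with the defect site below half filling, no positive field produces a Gaussian LDOS or a Gaussian decay in the thermodynamic limit.

Theorem 1 concerns low density and times of order $1/z$. At a fixed filling such as $1/3$, we have bounded the speed of the decay and excluded the Gaussian law, but we have not proved that the decay is exponential. That question remains open, and we have not addressed level statistics or thermalization.
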